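# A closest-pair proof of the Farb–Franks characterization of affine groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farb and Franks proved that a non-abelian group of increasing $C^2$ diffeomorphisms of the line, in which every nontrivial element has at most one fixed point, is topologically conjugate to a group of affine maps. We give a short proof from first principles. Its analytic part is a single estimate, applied to the closest pair of points in a finite orbit segment. It needs only that derivatives have locally bounded variation.

## 1. Introduction

A $C^1$ diffeomorphism of $\mathbb R$ is of class $C^{1+\mathrm{bv}}$ if its derivative has bounded variation on every compact interval. Every $C^2$ diffeomorphism is of this class.

**Theorem.** *Let $G$ be a non-abelian group of increasing $C^{1+\mathrm{bv}}$ diffeomorphisms of $\mathbb R$ in which every nontrivial element has at most one fixed point. Then there is a homeomorphism $\theta$ of $\mathbb R$ such that $\theta G\theta^{-1}\subset \mathrm{Aff}(\mathbb R)$.*

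The group need not be finitely generated, and nothing is assumed at infinity. Section 4 treats orientation-reversing elements.

### Previous results

For groups of homeomorphisms, the same hypotheses give a *semiconjugacy* to an affine action. This is Solodov's theorem [S]. Proofs are in Barbot [B], Kovačević [K], Ghys [G, Theorem 6.12], Farb–Franks [FF] and Navas [N]. Carnevale [C] extended it to two fixed points.

The $C^2$ case of the Theorem is the main result of Farb and Franks [FF, Theorem 1.5]. Theirs is the only published proof I know; they report that Ghys found another using Sacksteder's theory of pseudogroups. Later conjugacy theorems in class $C^1$ [BMNR, A] concern the closed interval. They use differentiability at an endpoint, which is not available here.

Farb and Franks first show that $G$ is solvable. They obtain the semiconjugacy from Plante's theorem on quasi-invariant measures [P]. To prove it injective, they make a smooth change of coordinates and distinguish two cases, according to the slope $\lambda$ of an element of the affine image.

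- If $\lambda$ is irrational, they invoke Denjoy's theorem.
- If $\lambda$ is rational, they show that the element has periodic derivative. They then apply a distortion lemma and an inductive estimate of Schwartz.

### What is new

The new step is Section 3, which replaces both cases by one argument. Suppose the semiconjugacy collapses an interval $J$ to a point. Follow that point under $y\mapsto\lambda y \bmod 1$, with $\lambda>2$, and take the closest pair in a long orbit segment. Of the two intervals over this pair, pull the longer one back along the orbit of the shorter. The successive pullbacks are disjoint simply because $\lambda>2$, so the distortion is bounded. This produces infinitely many disjoint intervals near $J$ with lengths bounded below, which is absurd.

The proof uses no measures, no smooth change of coordinates, no Denjoy theorem, no Schwartz induction and no arithmetic property of $\lambda$. It also weakens the hypothesis from $C^2$ to $C^{1+\mathrm{bv}}$.

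Two ingredients are classical. Summing the variation of $\log Df$ over disjoint intervals is Denjoy's idea [D], and our closest pair is a relative of the closest returns used in the study of wandering intervals [MS]. Section 2 is a compressed form of the order-theoretic proof of Solodov's theorem (compare [G], [N] and [FF, §2]). It is included so that the paper relies on no quoted theorem, not even Hölder's.

Throughout, we use the fixed point hypothesis in the following form:

$$\text{two elements of } G \text{ that agree at two points are equal.}\tag{$*$}$$

## 2. The semiconjugacy

Let $H$ be a group with a total order $\prec$ that is invariant under left and right multiplication. Call $u\in H$ *cofinal* if for every $g\in H$ there is $n\in\mathbb Z$ with $g\prec u^n$.

**Lemma** (after Hölder [H]). *Let $u\succ1$ be cofinal. There is a nondecreasing homomorphism $\ell:H\to\mathbb R$ with $\ell(u)=1$. It vanishes on no cofinal element, and every nondecreasing homomorphism $\varphi:H\to\mathbb R$ equals $\varphi(u)\ell$.*

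*Proof.* Define the integer $[g]$ by $u^{[g]}\preceq g\prec u^{[g]+1}$. Then
$$[f]+[g]\le[fg]\le[f]+[g]+1 .$$
By subadditivity, $\ell(g)=\lim_{n\to\infty}[g^n]/n$ exists and is finite. Clearly $\ell$ is nondecreasing and $\ell(u)=1$.

Either $fg\preceq gf$ or $gf\preceq fg$. In both cases, swapping adjacent letters one pair at a time shows that $(fg)^n$ lies between $f^ng^n$ and $g^nf^n$. So $[(fg)^n]$ is within $1$ of $[f^n]+[g^n]$, and $\ell$ is a homomorphism.

If $v$ is cofinal, then $u\prec v^n$ for some $n$, so $1\le n\ell(v)$. For the last claim, apply $\varphi$ to the inequalities defining $[g^n]$, divide by $n$, and let $n\to\infty$. ∎

**Proposition** (Solodov). *Let $G$ be a non-abelian group of increasing homeomorphisms of $\mathbb R$ satisfying $(*)$. There is a continuous nondecreasing surjection $\theta:\mathbb R\to\mathbb R$ such that each $g\in G$ satisfies*
$$\theta\circ g=a(g)\,\theta+b(g)$$
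*for some constants $a(g)>0$ and $b(g)$. Moreover, there are $h,t\in G$ and $\lambda>2$ with*
$$\theta\circ h=\lambda\theta,\qquad \theta\circ t=\theta+1 .$$

*Proof.* Write $f\prec g$ if $f(x)<g(x)$ for all large $x$. By $(*)$ this is a total order on $G$. It is invariant under multiplication on both sides.

**Step 1: in a subgroup $H$ acting freely, every $s\neq1$ is cofinal.** The graphs of distinct elements of $H$ are disjoint, so the order on $H$ can be read at any single point. The $\langle s\rangle$-orbit of that point is unbounded in both directions, which proves the claim.

By the Lemma, such a subgroup embeds in $\mathbb R$. Hence $G$ does not act freely. Choose $h\succ1$ with a fixed point $p$.

**Step 2: every $f\ne1$ with a fixed point $q$ is cofinal in $G$.** Since $q$ is the only fixed point of $f$, the $\langle f\rangle$-orbit of $q+1$ is unbounded above, and that of $q-1$ is unbounded below. Let $g\in G$.

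- If $g(q)\ge q$, choose $n\in\mathbb Z$ with $f^n(q+1)>g(q+1)$.
- If $g(q)<q$, choose $n\in\mathbb Z$ with $f^n(q-1)<g(q-1)$.

As $f^n(q)=q$, in both cases we have points $x<y$ with $f^n(x)\le g(x)$ and $f^n(y)>g(y)$. The graphs of $f^n$ and $g$ meet over $[x,y)$, and by $(*)$ they do not meet again. So $g\prec f^n$.

**Step 3: translations and slopes.** Apply the Lemma to $(G,h)$ and put $T=\ker\ell$. This normal subgroup is nontrivial because $G$ is non-abelian. It contains no cofinal element of $G$, so it acts freely by Step 2.

Choose $t\succ1$ in $T$. Step 1 and the Lemma give a strictly increasing homomorphism $\tau:T\to\mathbb R$ with $\tau(t)=1$. Conjugation preserves the order, so the last claim of the Lemma gives numbers $a(g)>0$ with
$$\tau(gsg^{-1})=a(g)\,\tau(s)\qquad(g\in G,\ s\in T).$$
It follows that $a(fg)=a(f)a(g)$.

We have $a(h)\ne1$, since otherwise $h$ would commute with $t$ and fix both $p$ and $t(p)$. Replace $h$ by a positive or negative power so that $\lambda:=a(h)>2$. The group $\tau(T)$ contains $\tau(h^{-n}th^n)=\lambda^{-n}$ for all $n$, so it is dense in $\mathbb R$.

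**Step 4: the map $\theta$.** Put
$$\theta(x)=\sup\{\tau(s): s\in T,\ s(p)\le x\}.$$
This function is finite and nondecreasing, and
$$\theta(s(p))=\tau(s)\qquad(s\in T).\tag{1}$$
Being monotone with dense image, it is continuous and onto.

It is also the only nondecreasing function satisfying (1). Indeed, if two such functions differed at $x$, a value $\tau(s)$ strictly between their values at $x$ would force both $x<s(p)$ and $s(p)<x$.

For $r\in T$, the function $\theta\circ r-\tau(r)$ satisfies (1). Hence $\theta\circ r=\theta+\tau(r)$, and in particular $\theta\circ t=\theta+1$. For $g\in G$ and $s\in T$, taking $r=gsg^{-1}$ and evaluating at $g(p)$ gives
$$\theta(gs(p))=\theta(g(p))+a(g)\tau(s).$$
So $\bigl(\theta\circ g-\theta(g(p))\bigr)/a(g)$ also satisfies (1), and therefore
$$\theta\circ g=a(g)\,\theta+\theta(g(p)).$$
Finally, $\theta(h(p))=\theta(p)=0$, so $\theta\circ h=\lambda\theta$. ∎

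## 3. The closest pair: proof of the Theorem

Take $\theta,h,t,\lambda$ from the Proposition. It suffices to show that $\theta$ is injective. Its fibres are compact intervals, possibly points, and $G$ permutes them. Suppose that a fibre $J_0=\theta^{-1}(y_0)$ has length $|J_0|>0$. After applying a power of $t$, we may assume $y_0\in[0,1)$.

**The orbit.** For $n\ge0$ define
$$m_n=\lfloor\lambda y_n\rfloor,\qquad y_{n+1}=\lambda y_n-m_n\in[0,1),\qquad g_n=t^{-m_n}h .$$
Put $f_0=1$ and $f_n=g_{n-1}\cdots g_0$. Then $a(f_n)=\lambda^n$, and $f_n$ maps $J_0$ onto $J_n:=\theta^{-1}(y_n)$.

The points $y_n$ are distinct. For if $y_k=y_n$, then $f_k$ and $f_n$ agree at both endpoints of $J_0$. By $(*)$ they are equal, so $\lambda^k=\lambda^n$ and $k=n$.

Let $K$ be the compact interval $\theta^{-1}([-1,2])$, and put
$$V=\sum_{m=0}^{\lfloor\lambda\rfloor}\operatorname{Var}_K\bigl(\log D(t^{-m}h)\bigr)<\infty .$$

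**The closest pair.** Fix $N\ge1$. Among $y_0,\dots,y_N$ choose two points $y_i\neq y_j$ at the least distance $d$. Then $0<d<1/N$. Label them so that
$$|J_i|\le|J_j|.$$
Let $I$ be the smallest interval containing $J_i$ and $J_j$, so that $\theta(I)$ is the segment between $y_i$ and $y_j$.

For $0\le k<i$ put $I_k=f_kf_i^{-1}(I)$. The interval $\theta(I_k)$ contains $y_k$ and has length $\lambda^{k-i}d<d/2$. The points $y_k$ are at least $d$ apart. Hence $I_0,\dots,I_{i-1}$ are pairwise disjoint subintervals of $K$. By the chain rule, for all $x,x'\in f_i^{-1}(I)$,
$$\left|\log\frac{Df_i(x)}{Df_i(x')}\right|\le\sum_{0\le k<i}\bigl|\log Dg_k(f_k(x))-\log Dg_k(f_k(x'))\bigr|\le V.\tag{2}$$
For the last inequality, note that $f_k(x),f_k(x')\in I_k$, and group the terms according to the value of $m_k$.

**The contradiction.** Put $J'=f_i^{-1}(J_j)$. By the mean value theorem there are $x\in J_0$ and $x'\in J'$ with $|J_i|=Df_i(x)\,|J_0|$ and $|J_j|=Df_i(x')\,|J'|$. So (2) gives
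$$\frac{|J'|}{|J_0|}=\frac{|J_j|}{|J_i|}\cdot\frac{Df_i(x)}{Df_i(x')}\ge e^{-V}.$$
On the other hand, $J'$ is the fibre over a point $y'$ with
$$0<|y'-y_0|=\lambda^{-i}d<1/N .$$
Letting $N\to\infty$, we obtain infinitely many distinct fibres in $K$, each of length at least $e^{-V}|J_0|$. This is impossible, because distinct fibres are disjoint and $K$ is bounded.

Thus $\theta$ is a homeomorphism, and $\theta g\theta^{-1}(y)=a(g)y+b(g)$ for every $g\in G$. ∎

## 4. Orientation

Farb and Franks state their theorem for subgroups of $\mathrm{Diff}^2(\mathbb R)$, and assume in their §2 that all elements preserve orientation. Decreasing elements can be allowed as follows.

**Corollary.** *Let $G$ be a group of $C^{1+\mathrm{bv}}$ diffeomorphisms of $\mathbb R$ in which every nontrivial element has at most one fixed point. If its orientation-preserving subgroup $G_+$ is non-abelian, then $G$ is topologically conjugate to a subgroup of $\mathrm{Aff}(\mathbb R)$.*

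*Proof.* Conjugate $G$ by the homeomorphism constructed for $G_+$. Then $G_+$ is affine and contains a dense group of translations. Its nontrivial translations are exactly the elements of $G$ without fixed points, so every $r\in G$ conjugates them to translations. Thus $r(x+c)-r(x)$ is independent of $x$ for a dense set of $c$, and by continuity for all $c$. Hence $r-r(0)$ is additive and continuous, and so it is linear. ∎

It is not enough to assume that $G$ itself is non-abelian, so a convention on orientation is necessary in [FF]. Let $f$ be the time-one map of the vector field $\frac{x^2}{1+x^2}\frac{d}{dx}$, and let $r(x)=-x$. Then $rfr=f^{-1}$, so $\langle f,r\rangle$ is an infinite dihedral group of smooth diffeomorphisms. Every nontrivial element fixes $0$ and no other point. This group is not conjugate to an affine group, because affine maps of the line with a common fixed point commute.
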